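# Uniqueness in the obstacle problem for elastic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that the bending energy has a minimizer among pinned pseudographs lying above an obstacle. We prove that, for every obstacle, there is at most one minimizer apart from an explicit family of lifted rectangular elasticae. The variational inequality for graphs has at most one solution, and this solution is the global minimizer. For symmetric obstacles, and for a large class of nonsymmetric ones, we determine exactly when the minimizer is a graph. No smallness is assumed. Examples show that the results are sharp.

## 1. Introduction

An *obstacle* is a function $\psi\in C([0,1])$ with $\psi(0),\psi(1)<0<\max\psi$. A *cone* with tip $(x_0,\psi(x_0))$ is an obstacle that is affine on $[0,x_0]$ and on $[x_0,1]$. "Symmetric" refers to the reflection $x\mapsto1-x$.

Let $P_\psi$ be the set of unit-speed $W^{2,2}$ curves from $A=(0,0)$ to $B=(1,0)$ that have nondecreasing first coordinate and lie in $\{y\ge\psi(x)\}$. Up to parametrization, these are the finite-energy pseudographs of [M1]. Put
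$$\mathcal E(\gamma)=\int_\gamma\kappa^2\,ds,\qquad \alpha=\inf_{P_\psi}\mathcal E .$$
The class $P_\psi$ contains the graphs of the functions in
$$G_\psi=\{u\in W^{2,2}(0,1): u(0)=u(1)=0,\ u\ge\psi\}.$$
Every local minimizer in $G_\psi$ solves the variational inequality
$$u\in G_\psi,\qquad D\mathcal E(u)(\tilde u-u)\ge0\quad\text{for all }\tilde u\in G_\psi. \tag{VI}$$

Let $g(p)=(1+p^2)^{-5/4}$, $G(p)=\int_0^pg$, and
$$c_0=\int_{\mathbb R}g=\int_0^\pi\sqrt{\sin t}\,dt=\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(5/4)}=2.396\ldots$$
Define $U_0$ by $U_0(0)=0$ and $G(U_0')=c_0(\frac12-x)$. Its graph is an arch of the rectangular elastica. For $S\ge0$, the *lifted arch* $U_0+S$ is the graph of this function, joined to $A$ and $B$ by vertical segments. It has energy $c_0^2$, so $\alpha\le c_0^2$ for every obstacle.

### Previous results

- Dall'Acqua and Deckelnick [DD] proved existence in $G_\psi$ for small obstacles. They also proved existence among symmetric graphs when $\psi<U_0$.
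- The main theorem of Müller [M1] gives a minimizer in $P_\psi$ for obstacles with bounded one-sided derivatives. If $\alpha<c_0^2$, this minimizer has a vertical tangent at no more than one end. Müller asked when the minimizer is a graph. He suspected that symmetric obstacles have a symmetric minimizer, and that there is no graph solution if $\psi>U_0$ somewhere.
- For symmetric cones, Miura [Mi] and Yoshizawa [Y1] proved uniqueness *among symmetric graphs* when $\psi(\frac12)<2/c_0$. They proved nonexistence in $G_\psi$ when $\psi(\frac12)\ge 2/c_0$, completing a result of [M1].
- Müller [M2] found a symmetric minimizer in $G_\psi$ when $\psi$ is symmetric, decreasing in $|x-\frac12|$, and $\inf_{G_\psi}\mathcal E<G(2)^2$.

Extensions to the $p$-elastic energy are in [DMOY], and [Y2] contains a recent survey. To my knowledge, uniqueness in the full class was open even for symmetric cones of arbitrary subcritical height.

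### New results

**Theorem 1 (uniqueness).** For every obstacle, $\mathcal E$ has at most one minimizer in $P_\psi$ that is not a lifted arch. In particular, if $\alpha<c_0^2$, there is exactly one minimizer.

**Theorem 2 (graphs).** For every obstacle, (VI) has at most one solution. A solution $u$ is the unique minimizer in both $G_\psi$ and $P_\psi$. It satisfies $\mathcal E(u)<c_0^2$ and $u<U_0$ on $(0,1)$. Hence, if $\psi\ge U_0$ at some point, then (VI) has no solution and there is no minimizer in $G_\psi$.

Let $L_0\approx2.494$ be the unique root in $(0,\pi)$ of $2\cos L+\sqrt{\sin L}\int_0^L\sqrt{\sin t}\,dt=0$, and set
$$x_*=\frac1{c_0}\int_0^{\pi-L_0}\sqrt{\sin t}\,dt\approx0.143 .$$
Call $\psi$ *central* if it lies strictly below the least concave majorant of $\max(\psi,0)$ on $(0,x_*)\cup(1-x_*,1)$. Every obstacle that is nonpositive outside $[x_*,1-x_*]$ is central. So is every cone whose tip lies over that interval.

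**Theorem 3 (sharp dichotomy).** Let $\psi$ be symmetric or central.

1. If $\psi<U_0$ on $(0,1)$, the minimizer in $P_\psi$ is unique and belongs to $G_\psi$. It is symmetric if $\psi$ is.
2. Otherwise $\alpha=c_0^2$, and the minimizers are exactly the lifted arches $U_0+S$ with $S\ge\max(\psi-U_0)$.

**Theorem 4 (sharpness).**

1. For every $x\in(0,x_*)$ there is a cone $\psi<U_0$ with tip over $x$ whose unique minimizer contains a vertical segment. For this cone, (VI) has no solution.
2. There is a cone with $\alpha<c_0^2$ that exceeds $U_0$ somewhere.
3. There is a cone with $\alpha=c_0^2$ that has a minimizer other than the lifted arches.

Thus both expectations in [M1] are correct. For general obstacles, however, the condition $\psi<U_0$ is necessary but not sufficient for a graph solution.

The main step is a comparison of two critical points at their common tangent lines (Theorem 11). It uses a monotone Wronskian formed from their support functions and squared curvatures. Support functions were used for the elastic energy of convex bodies in [BHT]. The substitution $v=-(G(u'))'$ goes back to Euler and is used as in [DD, DMOY]. The function $q_\xi$ of Section 3 generalizes the polar tangential angle of [Mi].

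## 2. Equilibria

Let $\mathcal U$ be the set of $u\in W^{1,1}(0,1)\cap C^1(0,1)$ such that

- $G(u')\in W^{1,2}(0,1)$ and $u(0),u(1)\ge0$;
- $u'(0+)=+\infty$ if $u(0)>0$, and $u'(1-)=-\infty$ if $u(1)>0$.

We identify $u\in\mathcal U$ with its graph, joined to $A$ and $B$ by vertical segments. If $u\ge\psi$, this curve belongs to $P_\psi$, and
$$\mathcal E(u)=\int_0^1\big((G(u'))'\big)^2dx .$$

**Lemma 5.** A minimizer in $P_\psi$ exists, and every minimizer is a concave element of $\mathcal U$. If $\psi<U_0$ on $(0,1)$, then $\alpha<c_0^2$.

*Proof.* For $\gamma\in P_\psi$ write $\gamma'=(\sin\vartheta,\cos\vartheta)$ with $\vartheta\in W^{1,2}$ taking values in $[0,\pi]$. Let $\vartheta^*$ be the nondecreasing rearrangement of $\vartheta$. It defines a curve $\gamma^*$ from $A$ to $B$.

The one-dimensional rearrangement inequality [LS] states that $\vartheta^*\in W^{1,2}$ and
$$\int(\vartheta')^2\ge\int n(\vartheta^*)^2\big((\vartheta^*)'\big)^2,$$
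where $n(t)$ is the number of preimages of $t$ under $\vartheta$. If $\vartheta$ is not monotone, then $n\ge2$ on an interval. Hence $\mathcal E(\gamma^*)\le\mathcal E(\gamma)$, with strict inequality unless $\vartheta$ is monotone.

The curve $\gamma^*$ is a concave $u^*\in\mathcal U$. For every $p\in\mathbb R$,
$$\max_\gamma\,(y-px)\le\int(\cos\vartheta-p\sin\vartheta)_+=\max_{\gamma^*}\,(y-px).$$
So $\gamma$ lies below every tangent of $u^*$, and $u^*\ge\psi$. Therefore a minimizer has monotone $\vartheta$. A nonincreasing $\vartheta$ would put $\gamma$ in $\{y\le0\}$, so every minimizer is concave.

If $\alpha=c_0^2$, a high lifted arch is a minimizer. Otherwise take a concave minimizing sequence with $\mathcal E(u_n)\le c^2$, where $0<c<c_0$. By Cauchy–Schwarz, $G(u_n'(0+))-G(u_n'(1-))\le c$. Thus at one end $u_n$ vanishes and $|u_n'|\le G^{-1}(c/2)$. By concavity the lengths lie between $1$ and $1+2G^{-1}(c/2)$. The constant-speed parametrizations are then bounded in $W^{2,2}$, and a weak limit is a minimizer.

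The last claim is from [DD]. For $c<c_0$ define $u_c$ by $u_c(0)=0$ and $G(u_c')=c(\frac12-x)$. Then $\mathcal E(u_c)=c^2$ and $u_c\to U_0$ uniformly as $c\uparrow c_0$. So $u_c\in G_\psi$ for $c$ near $c_0$. ∎

Suppose $u\in\mathcal U\cap C^2(0,1)$ satisfies $u''<0$ and $u\ge\psi$. Parametrize its graph as $\gamma(t)$, $t\in[a,b]$, where $u'=\cot t$. Then $0\le a<\pi/2<b\le\pi$. Moreover $u(0)=0$ if $a>0$, and $u(1)=0$ if $b<\pi$. The unit tangent and upper normal are
$$\tau(t)=(\sin t,\cos t),\qquad \nu(t)=(-\cos t,\sin t).$$
We have $\gamma'=\rho\tau$, where $\rho$ is the radius of curvature. With $k=\rho^{-2}$,
$$\mathcal E(u)=\int_a^b\sqrt k\,dt,\qquad \int_a^b\frac{\sin t}{\sqrt k}\,dt=1. \tag{1}$$
Call $t$ a *contact angle* if $\gamma(t)$ lies on the graph of $\psi$. The contact angles form a compact subset of $(a,b)$. A *sinusoid* is a linear combination of $\sin t$ and $\cos t$.

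**Definition.** Such a function $u$ is an *equilibrium* if
$$k''+k=-\mu\ \text{ on }(a,b),\qquad k(a+)=k(b-)=0, \tag{2}$$
where $\mu\ge0$ is a measure supported on the contact angles.

**Lemma 6.** Every minimizer in $P_\psi$ and every solution of (VI) is an equilibrium.

*Proof.* Put $v=-g(u')u''$. The first variation in a direction $\varphi\in C_c^\infty(0,1)$ is $-2\int v\,(g(u')\varphi')'$. It is a nonnegative distribution supported on the compact set $\{u=\psi\}$. Hence
$$2g(u')v'=\lambda,$$
where $\lambda$ is bounded, nonincreasing, and locally constant on $\{u>\psi\}$. In particular $v$ is locally Lipschitz and $u\in C^2(0,1)$. At an end with finite slope, variations with $\varphi=0\ne\varphi'$ there give $v=0$.

For a minimizer, $v\ge0$ by Lemma 5. For a solution of (VI), $v$ vanishes at both ends and is first nondecreasing, then nonincreasing. So again $v\ge0$.

Suppose $v(x_0)=0$ at an interior point. Then $\lambda(x_0-)\le0\le\lambda(x_0+)$. By monotonicity, $\lambda\ge0$ to the left of $x_0$ and $\lambda\le0$ to the right. This forces $v\equiv0$ and $u\equiv0$, which is impossible. Thus $u''<0$.

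Define $F$ by $F(u'(x))=v(x)^2$. Differentiation gives $F'(u'(x))=-\lambda(x)$. So $F$ is concave, and locally affine away from the contact slopes. Since
$$k(t)=F(\cot t)\sin t,\qquad k''+k=F''(\cot t)/\sin^3t,$$
the differential equation in (2) follows. So does the boundary condition at an end with finite slope.

It remains to treat a minimizer with $a=0$; the case $b=\pi$ is its mirror image. On a contact-free interval $[0,\delta]$ we have $\lambda=\lambda_0$, a constant, and $k(0+)=-\lambda_0$. Suppose $\lambda_0<0$. Choose a smooth $\chi\ge0$, supported in $[0,\delta)$, with $\chi=1$ near $0$. The derivative of the energy integral of $u-\varepsilon\chi$ at $\varepsilon=0$ is $-\int\lambda_0\chi'=\lambda_0<0$.

If $u(0)>0$, then $u-\varepsilon\chi$ is admissible for small $\varepsilon>0$, a contradiction. If $u(0)=0$, first replace $u$ on $[0,x_0]$ by its tangent at $x_0$. This tangent has a value $\varepsilon>0$ at $0$, and $\varepsilon\to0$ as $x_0\to0$. Now subtract $\varepsilon\chi$. For small $x_0$ the result is admissible, and its energy is at most the energy integral of $u-\varepsilon\chi$. This is again a contradiction. ∎

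Equilibria have the following properties.

**(C1)** A sinusoid that is at most $k$ at two points of $(a,b)$ is at most $k$ between them. This is the concavity of $F$.

**(C2)** The quotient $k(t)/\sin(b-t)$ is nondecreasing, and $k(t)/\sin(t-a)$ is nonincreasing. Indeed, $k'\sin(b-t)+k\cos(b-t)$ is nonincreasing by (2) and vanishes near $b$. The second claim follows by reflection.

**(C3)** If $a=0$ and $b=\pi$, then $v^2=k/\sin t$ is constant by (C2), so $u$ is a lifted arch. We call these equilibria *trivial*. Every nontrivial equilibrium has a contact angle, since $\mu=0$ in (2) forces $b-a=\pi$.

## 3. End pieces

### The free arc

For $0<L<\pi$ write $s=\sin L$ and $c=\cos L$. An arc without contact that starts with curvature one, turns through the angle $L$, and ends with curvature zero has radius of curvature
$$\rho_L(\sigma)=\Big(\frac{\sin L}{\sin(L-\sigma)}\Big)^{1/2},\qquad0\le\sigma<L .$$
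Its energy and the components of its chord are
$$e(L)=s^{-1/2}\int_0^L\sqrt{\sin\sigma}\,d\sigma,\qquad (X,H)(L)=\int_0^L(\cos\sigma,\sin\sigma)\rho_L\,d\sigma .$$
Clearly $H>0$. The substitution $\sigma\mapsto L-\sigma$ gives $X+iH=s(c+is)(2-ie)$. Thus
$$X=s(2c+se),\qquad H=s(2s-ce),\qquad \arg(X+iH)=L-\arctan(e/2). \tag{3}$$
From $e'=1-ce/(2s)$ we obtain
$$X'=2c^2-s^2+\tfrac32sce,\qquad H'=3sc+(s^2-\tfrac12c^2)e, \tag{4}$$
$$X''=-\tfrac32H',\qquad H''=2X'-\frac c{2s}H', \tag{5}$$
$$H=2-X\cot L,\qquad e=X-H\cot L,\qquad e'=H'\cot L-X'. \tag{6}$$
For $\xi\ge0$ put
$$q_\xi=\frac{X+\xi}H,\qquad R_\xi=-H^2q_\xi'=(X+\xi)H'-HX'=s(2s+ce+se^2)+\xi H'.$$
Let $\beta=\arctan2$.

**Lemma 7.**

(a) The function $e$ is strictly increasing. On $(0,\pi/2]$ we have $e\le2s$, $0<X\le2s$ and $R_\xi>0$.

(b) $X'>0$ on $(0,\beta]$, and $H'>0$ on $(0,\pi-\beta]$.

(c) $X$ has exactly one zero $L_0$. It is positive on $(0,L_0)$ and negative on $(L_0,\pi)$.

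(d) If $R_\xi(L)\le0$, then $R_\xi<0$ on $(L,\pi)$.

(e) If $\pi/2\le L\le L_0$ and $0\le\xi\le2\sin L$, then $R_\xi(L)>0$.

*Proof.* (a) For $0<\sigma\le L\le\pi/2$ we have $\sigma/L\le\sin\sigma/s\le1$. Hence
$$\tfrac23L\le e\le L\le2\tan(L/2)=2(1-c)/s\le 2s .$$
These bounds, (3) and (4) give the claims on $(0,\pi/2]$. For $L\ge\pi/2$ we have $e'\ge1$.

(b) If $T=\tan L\in(0,2]$, then $L>T/2$, so $e>T/3$. Therefore
$$X'/c^2=2-T^2+\tfrac32Te>2-T^2/2\ge0.$$
On $(0,\pi/2]$, the inequality $H'>0$ follows from $e\le2s$. For $\pi/2<L\le\pi-\beta$ put $z=-\cot L\in(0,\frac12]$. Splitting the integral at $\pi/2$ gives
$$\frac ez\ge\frac{c_0}2\,\frac{(1+z^2)^{1/4}}z+\frac{\arctan z}z .$$
The right side decreases in $z$. At $z=\frac12$ it exceeds $2(1.195\cdot1.057+0.46)>24/7$. Hence $H'/s^2\ge-3z+\frac78e>0$.

(c) We have $X>0$ on $(0,\pi/2]$, and $X/s\to-2$ as $L\to\pi$. At a zero, $se=-2c$, so $X'=-1$.

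(d) It suffices to show that $R_\xi'<0$ at every zero of $R_\xi$. Fix such a zero.

If $H'\ge0$, then $R_0=-\xi H'\le0$. This gives $-c\ge s(e+2/e)\ge2\sqrt2\,s$, and then (4) gives $H'<0$, a contradiction. So $H'<0$. Consequently $L>\pi/2$ and $R_0\ge0$.

Next we show that $s>1/7$. Otherwise $\pi-L\le\pi/14$, so $2<\int_0^L\sqrt{\sin}<2.4$. Then $se<2.4/\sqrt7<0.91$, $e>2\sqrt7>5$ and $c<-0.98$. This gives $R_0/s=2s+e(c+se)<\frac27-0.35<0$, a contradiction.

Since $X+\xi=HX'/H'$ at the zero, (5) yields
$$R_\xi'=(X+\xi)H''-HX''=\frac H{H'}\Big(2X'^2-\frac c{2s}X'H'+\frac32H'^2\Big).$$
The quadratic form is positive definite, because $s>1/7$ means $c^2/(4s^2)<12$. Thus $R_\xi'<0$.

(e) Put $d=-c\in[0,1)$. The condition $X\ge0$ reads $se\ge2d$. So $R_0/s=2s+e(se-d)>0$, and
$$R_{2s}/s=e(se-d-d^2+2s^2)+2s-6sd\ge(1-d)(de+2s)>0 .$$
Finally, $R_\xi$ is affine in $\xi$. ∎

### Comparison with the free arc

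Fix an equilibrium and $t\in(a,b)$. Put $r=\rho(t)$, $L=b-t$ and $M=t-a$. By (C2),
$$\rho(t+\sigma)=r\,m(\sigma)\rho_L(\sigma),$$
where $m$ is positive, continuous and nonincreasing, with $m(0)=1$. We have $m\equiv1$ exactly when $k$ is a sinusoid on $(t,b)$. Define $X^\pm,H^\pm$ by
$$B-\gamma(t)=r\big(X^+\tau(t)-H^+\nu(t)\big),\qquad \gamma(t)-A=r\big(X^-\tau(t)+H^-\nu(t)\big).$$
Then
$$(X^+,H^+)=\int_0^L(\cos\sigma,\sin\sigma)\,m\rho_L\,d\sigma+\frac{u(1)}r(\cos L,\sin L). \tag{7}$$
The same formula holds for $(X^-,H^-)$, with $M$, $u(0)$ and the corresponding factor $m$ on the left. In particular $H^\pm>0$.

If a function $\varphi$ is nonpositive on $(0,\sigma_*)$ and nonnegative on $(\sigma_*,L)$, monotonicity of $m$ gives
$$\int_0^L\varphi\,m\rho_L\le m(\sigma_*)\int_0^L\varphi\,\rho_L. \tag{8}$$

**Lemma 8.** Let $\xi\ge0$.

(i) If $u(1)=0$, then $(X^++\xi)/H^+\ge q_\xi(L)$, with equality only if $m\equiv1$.

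(ii) If $m\equiv1$, then $(X^++\xi)/H^+\le q_\xi(L)$.

*Proof.* The function $\varphi(\sigma)=q_\xi(L)\sin\sigma-\cos\sigma$ has one zero $\sigma_*$ in $(0,\pi)$, where it changes from negative to positive. Since $\int_0^L\varphi\rho_L=\xi\ge0$, we have $\sigma_*<L$ and $\varphi(L)>0$. By (7),
$$q_\xi(L)H^+-X^+=\int_0^L\varphi\,m\rho_L+\frac{u(1)}r\varphi(L).$$
This gives (ii), and (i) follows from (8). Equality in (8) forces $m$ to be constant. ∎

**Lemma 9.** Let $u$ be nontrivial and $t<\pi/2$. Suppose $k$ is a sinusoid on $(t,b)$ and $X(L)<0$. Then $u(0)>0$.

*Proof.* Computed from the right, the height of $\gamma(t)$ is
$$u(1)+r\big(H(L)\sin t-X(L)\cos t\big).$$
Computed from the left, using $m\le1$ and $\cos(t-\sigma)>0$, it is at most
$$u(0)+r\big(H(M)\sin t+X(M)\cos t\big).$$
By (6),
$$\frac{u(0)}{r\sin t}\ge-X(L)(\cot t+\cot L)+X(M)(\cot M-\cot t).$$
Both terms are nonnegative, because $t+L\le\pi$ and $M\le t$. The first vanishes only if $b=\pi$, and the second only if $a=0$. By (C3) they do not both vanish. ∎

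For $t,L>0$ with $t+L\le\pi$, define
$$k_{t,L}(\theta)=\begin{cases}\sin\theta/\sin t,&0<\theta\le t,\\ \sin(t+L-\theta)/\sin L,&t\le\theta<t+L.\end{cases}$$
Put
$$D(t,L)=\int_0^{t+L}\frac{\sin\theta}{\sqrt{k_{t,L}}}\,d\theta=\big(e(t)+X(L)\big)\sin t+H(L)\cos t,$$
$$N(t,L)=D(t,L)\int_0^{t+L}\sqrt{k_{t,L}}\,d\theta=D(t,L)\big(e(t)+e(L)\big).$$

**Lemma 10.** Suppose $a=0$, $b<\pi$, $k$ is a sinusoid on $(t,b)$, and $R_{e(t)}(L)<0$. Then $\mathcal E(u)>c_0^2$.

*Proof.* Let $V(\theta)=k(\theta)/\sin\theta$, which is nonincreasing by (C2). Multiplying the two formulas in (1) gives
$$\mathcal E(u)=\frac12\int_0^b\!\!\int_0^b\sqrt{\sin\theta\sin\theta'}\left(\sqrt{\frac{V(\theta)}{V(\theta')}}+\sqrt{\frac{V(\theta')}{V(\theta)}}\right)d\theta\,d\theta'.$$
Replacing $V$ by $\min(V,V(t))$ moves each ratio towards $1$, so it does not increase the integral. The new function is a multiple of $k_{t,L}/\sin$. Hence $\mathcal E(u)\ge N(t,L)$.

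Put $Y=X+e(t)$. By (6),
$$\begin{aligned}\partial_LN&=(H'\cot L-X')(Y\sin t+H\cos t)+(Y-H\cot L)(X'\sin t+H'\cos t)\\&=\frac{\sin(t+L)}{\sin L}\,R_{e(t)}(L).\end{aligned}$$
By Lemma 7(d), $N(t,\cdot)$ is strictly decreasing on $[L,\pi-t]$. Since $k_{t,\pi-t}$ is a multiple of $\sin$, we have $N(t,\pi-t)=c_0^2$. ∎

## 4. The comparison theorem

Call an equilibrium *exceptional* if it contains a vertical segment of positive length and has energy greater than $c_0^2$.

**Theorem 11.** Of any two distinct nontrivial equilibria for the same obstacle, at least one is exceptional.

*Proof.* Let $u_1,u_2$ be the equilibria, and index all their data accordingly.

**Step 1: a monotone quantity.** Extend $\gamma_i$ continuously to $[0,\pi]$ by constants. Then $h_i=\gamma_i\cdot\nu$ is the support function of the graph of $u_i$. It is $C^1$, with $h_i'=\gamma_i\cdot\tau$. On $(a_i,b_i)$,
$$h_i''+h_i=\rho_i,\qquad h_i>A\cdot\nu,\qquad h_i>B\cdot\nu .$$
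Put
$$w=h_1-h_2,\qquad W=k_1-k_2,\qquad I=(a,b)=(a_1,b_1)\cap(a_2,b_2).$$
On $(a_1,b_1)\setminus I$ the point $\gamma_2$ is $A$ or $B$, and likewise with the indices exchanged. Thus
$$w>0\ \text{ on }(a_1,b_1)\setminus I,\qquad w<0\ \text{ on }(a_2,b_2)\setminus I. \tag{9}$$
A contact point of either curve lies weakly below the other curve. Hence
$$w\le0\ \text{ at contact angles of }u_1,\qquad w\ge0\ \text{ at contact angles of }u_2. \tag{10}$$

On $I$ define $Q=w'W-wW'$, where $W'$ is the right derivative. By (2) and (10),
$$dQ=(\rho_1-\rho_2)W\,dt+w\,(d\mu_1-d\mu_2)\le(\rho_1-\rho_2)(\rho_1^{-2}-\rho_2^{-2})\,dt\le0. \tag{11}$$
So $Q$ is nonincreasing. It is unchanged when the indices are exchanged. Under reflection it changes sign at its continuity points, which include all zeros of $w$.

We will use the following sign rule.

**(S)** Suppose $t\in I$, $w(t)=0$ and $W(t)\ne0$. If $w$ has the sign of $W(t)$ immediately to the right of $t$, then $Q(t)>0$.

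Indeed, $w''(t)=\rho_1(t)-\rho_2(t)$ has the sign opposite to $W(t)$. So $w'(t)$ cannot vanish, and $w'(t)W(t)>0$.

**Step 2: the ends.** Call the right end *tied* if $b_1=b_2$ and $u_1(1)=u_2(1)$. In that case $w(b)=w'(b)=0$ and $W$ is a sinusoid near $b$. We set $t_+=b$ and $Q(t_+)=Q(b-)=0$.

Otherwise label the curves so that either $b_1>b_2$, or $b_1=b_2=\pi$ and $u_1(1)>u_2(1)$. Then $w>0$ just to the left of $b_1$. In the first case this follows from (9). In the second it follows from $w(\pi)=0>w'(\pi)$.

By (C3) and (10), $w$ has a last zero $t_+$ in $(a_1,b_1)$, and $t_+\in I$ by (9). By (10), $k_1$ is a sinusoid on $(t_+,b_1)$. Put $L_i=b_i-t_+$ and $r_i=\rho_i(t_+)$. The curves have the same tangent line at the angle $t_+$. Its distance from $B$ is
$$r_1H_1^+=r_2H_2^+. \tag{12}$$
By (7), this implies
$$r_1H(L_1)+u_1(1)\sin L_1\le r_2H(L_2)+u_2(1)\sin L_2. \tag{13}$$

Call an untied right end *long* if $L_1>L_2$ and $L_1>\pi-\beta$, and *short* otherwise. At a short end we have $r_1<r_2$:

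- If $L_1=L_2$, this follows from (13) and $u_1(1)>u_2(1)$.
- If $L_2<L_1\le\pi-\beta$, it follows from (13), $u_2(1)=0$ and Lemma 7(b).

So at a short right end $W(t_+)>0$, and (S) gives $Q(t_+)>0$.

Define $t_-$ and the type of the left end by reflection, with its own labelling of the curves. Then $Q(t_-)=0$ at a tied left end and $Q(t_-)<0$ at a short one. The point $t_-$ is either $a$ or the first zero of $w$ in $I$. The point $t_+$ is either $b$ or the last zero. Thus $t_-\le t_+$.

Suppose neither end is long. Then $0\ge Q(t_-)\ge Q(t_+)\ge0$, so both ends are tied and $Q\equiv0$ on $I$. By (11), $\rho_1=\rho_2$, and hence $u_1=u_2$. This is excluded.

After a reflection we may therefore assume that the right end is long. We keep its labelling and write $t=t_+$. Then $t\le\pi-L_1<\beta$. The left end is not long, since that would require $t_->\pi-\beta$. Consequently
$$Q\le0\quad\text{at every zero of $w$ in $I$.} \tag{14}$$
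By (S), $W(t)\le0$, that is, $r_1\ge r_2$.

**Step 3: the distance between the points of tangency.** We have $\gamma_1(t)-\gamma_2(t)=\Delta\,\tau(t)$ with $\Delta=w'(t)\ge0$. Put
$$\xi=e(t)\ \text{ if }a_1=0,\qquad \xi=2\sin t\ \text{ if }a_1>0.$$
In both cases $e(t)\le\xi\le2\sin t$. We claim that
$$\Delta\le\xi\,(r_1-r_2). \tag{15}$$
We may assume $\Delta>0$, so that $w<0$ just to the left of $t$.

*Case 1: $w$ has a zero in $(a,t)$.* Let $t'$ be the last one. On $(t',t)$ we have $w<0$, so $k_2$ is a sinusoid there. By (S) and (14), $k_2(t')\le k_1(t')$. Thus the sinusoid $(r_2/r_1)^2k_2$ is at most $k_1$ at both $t'$ and $t$. Two applications of (C1) give, on $(t',t)$,
$$\rho_2\ge\frac{r_2}{r_1}\rho_1,\qquad \rho_1(\theta)\le r_1\Big(\frac{\sin(t-t')}{\sin(\theta-t')}\Big)^{1/2}.$$
Integrating $w''+w=\rho_1-\rho_2$ against $\sin(\theta-t')$, we get
$$\Delta=\int_{t'}^t\frac{\sin(\theta-t')}{\sin(t-t')}(\rho_1-\rho_2)\,d\theta\le(r_1-r_2)\,e(t-t')\le(r_1-r_2)\,\xi .$$

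*Case 2: $w<0$ on $(a,t)$.* By (9), $a_2\le a_1$ and $w<0$ on $(a_2,t)$. So $k_2$ is a sinusoid on $(a_2,t)$.

If $a_1=0$, then $a_2=0$. The abscissas $x_i=\int_0^t\rho_i\sin\theta\,d\theta$ of the points $\gamma_i(t)$ satisfy
$$x_1\le r_1e(t)\sin t,\qquad x_2=r_2e(t)\sin t$$
by (C2). Since $x_1-x_2=\Delta\sin t$, this gives (15).

If $a_1>0$, then $u_1(0)=0$. With $M_i=t-a_i$ we have $M_1\le M_2<\beta$. By (7) and Lemma 7(b),
$$X_1^-\le X(M_1)\le X(M_2)\le X_2^- .$$
By Lemma 7(a),
$$\Delta=r_1X_1^--r_2X_2^-\le X(M_1)(r_1-r_2)\le2\sin t\,(r_1-r_2).$$
This proves (15).

**Step 4: conclusion.** Since $r_2X_2^+-r_1X_1^+=\Delta$, inequality (15) says that
$$r_2(X_2^++\xi)\le r_1(X_1^++\xi).$$
We have $u_2(1)=0$, because $b_2<b_1$. Dividing by (12) and applying Lemma 8, we obtain
$$q_\xi(L_2)\le\frac{X_2^++\xi}{H_2^+}\le\frac{X_1^++\xi}{H_1^+}\le q_\xi(L_1).$$
So $R_\xi\le0$ somewhere in $(L_2,L_1)$. By Lemma 7(d), $R_\xi(L_1)<0$.

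Since $t\le\pi-L_1<\pi/2$, we have $\xi\le2\sin t\le2\sin L_1$. Lemma 7(c) and (e) therefore force $X(L_1)<0$. By Lemma 9, $u_1(0)>0$.

It follows that $a_1=0$ and $\xi=e(t)$. Also $b_1<\pi$, because $u_1$ is nontrivial. Lemma 10 now gives $\mathcal E(u_1)>c_0^2$. Thus $u_1$ is exceptional. ∎

## 5. Proofs of Theorems 1–3

*Proof of Theorem 1.* Minimizers exist and are equilibria, by Lemmas 5 and 6. They have energy $\alpha\le c_0^2$, so they are not exceptional. By Theorem 11, at most one is nontrivial. If $\alpha<c_0^2$, none is trivial. ∎

**Lemma 12.** A nontrivial equilibrium with $u(0)=u(1)=0$ satisfies $u<U_0$ on $(0,1)$.

*Proof.* Otherwise $u-U_0$ has a nonnegative maximum at an interior point $x_0$. There the two graphs have the same tangent angle $t$. After a reflection, $t\ge\pi/2$, so $L=b-t\le\pi-t\le\pi/2$. By Lemmas 8(i) and 7(a),
$$X^+/H^+\ge q_0(L)\ge q_0(\pi-t).$$
The left side is the cotangent of the angle between the tangent of $u$ at $x_0$ and the chord to $B$. The right side is the same quantity for $U_0$. So the chord of $u$ is no steeper than that of $U_0$, which means $u(x_0)\le U_0(x_0)$.

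Equality must therefore hold throughout. Thus $b=\pi$, $m\equiv1$, and $u=U_0$ on $[x_0,1]$. By (C2), $v^2=k/\sin$ is nondecreasing, so $-(G(u'))'\le c_0$ on $(0,1)$. Integrating from $x=1$ gives $u'\le U_0'$. Both functions vanish at both ends, so $u=U_0$. This contradicts nontriviality. ∎

**Corollary 13.** A nontrivial equilibrium is a minimizer in $P_\psi$ if and only if its energy is at most $c_0^2$. If it has no vertical segment, then its energy is less than $c_0^2$ and it is the unique minimizer.

*Proof.* Necessity follows from $\alpha\le c_0^2$. Sufficiency is clear if $\alpha=c_0^2$. If $\alpha<c_0^2$, then by Theorem 11 every nontrivial equilibrium that is not exceptional equals the minimizer. Finally, if $u$ has no vertical segment, then $\psi\le u<U_0$ on $(0,1)$ by Lemma 12. So $\alpha<c_0^2$ by Lemma 5, and $u$ is the minimizer. ∎

*Proof of Theorem 2.* By Lemma 6, a solution of (VI) is an equilibrium. Its slope is bounded, so it is nontrivial and has no vertical segment. Apply Lemma 12 and Corollary 13. ∎

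**Lemma 14.** A nontrivial equilibrium with $a=0$ touches the obstacle at some $x<x_*$.

*Proof.* Here $b<\pi$ and $u(1)=0$. Let $t$ be the first contact angle. Put $P=\gamma(t)=(x_P,y_P)$, $r=\rho(t)$ and $L=b-t<\pi-t$. Since $k$ is a multiple of $\sin$ on $(0,t)$,
$$x_P=r\,e(t)\sin t,\qquad y_P=u(0)+2r\sin t. \tag{16}$$
Computed from the right, $y_P=-r\int_0^L\cos(t+\sigma)\,m\rho_L\,d\sigma$. Using (8), $y_P>0$ and (6), we get
$$2\sin t\le\frac{y_P}r\le H(L)\sin t-X(L)\cos t=\big(2-X(L)(\cot t+\cot L)\big)\sin t .$$
Hence $X(L)\le0$. So $L\ge L_0$ and $t<\pi-L_0$.

By Lemma 8(i) and (3), the angle between $\tau(t)$ and $B-P$ is at most $L-\arctan(e(L)/2)$. Since $t+L<\pi$, the vector $B-P$ makes an angle greater than $\arctan(e(L)/2)$ with the downward vertical. Thus $1-x_P>y_Pe(L)/2$. By (16), $x_P\le y_Pe(t)/2$. Therefore
$$\frac{x_P}{1-x_P}<\frac{e(t)}{e(L)}<\frac{e(\pi-L_0)}{e(L_0)}=\frac{x_*}{1-x_*}. \qquad ∎$$

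*Proof of Theorem 3.* We first show that every nontrivial minimizer $u$ has $a>0$ and $b<\pi$.

If $\psi$ is symmetric, then $u$ is symmetric by Theorem 1. So $a=\pi-b$, and $a>0$ by (C3).

If $\psi$ is central, then $u$ has no contact outside $[x_*,1-x_*]$, because $u$ is a concave majorant of $\max(\psi,0)$. Lemma 14 and its mirror image give $a>0$ and $b<\pi$.

In both cases $u\in G_\psi$, and $\psi\le u<U_0$ on $(0,1)$ by Lemma 12.

Now suppose $\psi<U_0$ on $(0,1)$. Then $\alpha<c_0^2$, so the minimizer is unique and nontrivial. This proves part 1. Otherwise there is no nontrivial minimizer. The minimizers are then exactly the admissible lifted arches, which proves part 2. ∎

## 6. Proof of Theorem 4

Consider the connected parameter set
$$\Omega=\{(t,L):t>0,\ L\ge L_0,\ t+L<\pi\}.$$
For $(t,L)\in\Omega$ put $r=1/D(t,L)$. Take the arc that ends at $B$ and has radius of curvature $r\,k_{t,L}^{-1/2}$ for tangent angles in $(0,t+L)$. It has width one, so it is the graph of a concave function $u_{t,L}$ on $[0,1]$. By (6),
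$$u_{t,L}(0)=r\big(H(L)\sin t-X(L)\cos t-2\sin t\big)=-rX(L)\frac{\sin(t+L)}{\sin L}. \tag{17}$$
This is zero for $L=L_0$ and positive for $L>L_0$. Thus $u_{t,L}\in\mathcal U$.

The distribution $k_{t,L}''+k_{t,L}$ is a Dirac mass at $t$ with the negative weight $-(\cot t+\cot L)$. Let $P=\gamma(t)$, which is given by (16). A cone with tip $P$ lies below every nonnegative concave function whose value at $x_P$ is at least $y_P$. So $u_{t,L}$ is a nontrivial equilibrium for every cone with tip $P$. Its energy is $N(t,L)$. Both $P$ and $N$ depend continuously on $(t,L)$.

*Part 1.* For $L=L_0$, Lemma 12 and Corollary 13 give
$$y_P<U_0(x_P),\qquad N(t,L)<c_0^2. \tag{18}$$
Still for $L=L_0$, we have $x_P\to0$ as $t\to0$, and $x_P\to x_*$ as $t\to\pi-L_0$.

Given $x\in(0,x_*)$, choose a compact interval of values of $t$ at whose endpoints $x_P-x$ has opposite signs. For $L$ slightly larger than $L_0$, these signs persist and (18) holds on the whole interval. So some $t$ gives $x_P=x$.

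A cone with this tip lies strictly below $U_0$. By Corollary 13 and Theorem 1, its unique minimizer is $u_{t,L}$, and $u_{t,L}(0)>0$. By Theorem 2, (VI) has no solution.

*Part 2.* Fix a minimizer $u_*$ from Part 1. It satisfies $u_*(0)>0$ and $\mathcal E(u_*)<c_0^2$. For small $x$, a cone with tip $(x,u_*(0)/2)$ lies below $u_*$ and exceeds $U_0$ at $x$.

*Part 3.* Take $t=\eta/2$ and $L=\pi-\eta$, and let $\eta\downarrow0$. By (3),
$$e(L)\sim c_0\eta^{-1/2},\qquad H(L)\sim c_0\eta^{1/2},\qquad X(L)=O(\eta),\qquad e(t)=O(\eta).$$
Thus $D\sim c_0\eta^{1/2}$ and $N\to c_0^2$. By (16) and (17), $P\to A$.

For small $\eta$, a cone with tip $P$ therefore lies below $u_*$, while $N>\mathcal E(u_*)$. So $u_{t,L}$ is not a minimizer for that cone. Corollary 13 gives $N>c_0^2$.

By (18) and the connectedness of $\Omega$, some $(t,L)\in\Omega$ has $N(t,L)=c_0^2$. By Corollary 13, this $u_{t,L}$ is a nontrivial minimizer for its cone, and $\alpha=c_0^2$. ∎

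**Remark.** For every $\varepsilon>0$, the construction in Part 3 gives a cone with two distinct nontrivial equilibria of energy less than $c_0^2+\varepsilon$, namely $u_{t,L}$ and the minimizer. So the threshold $c_0^2$ in Theorem 11 cannot be raised.
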